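\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal Heegaard surfaces without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ketover, Liokumovich and Song, conjectured by Pitts and Rubinstein, that represents strongly irreducible Heegaard splittings by minimal surfaces. Their proof rests on an interpolation theorem for surfaces close to a stable minimal surface. We instead remove the stable surfaces by a change of metric, which creates no new minimal surfaces that could realize the width.
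\end{abstract}

\maketitle

\section{Introduction}

Which isotopy classes of surfaces in a closed Riemannian $3$-manifold contain a minimal surface? For incompressible surfaces the natural tool is area minimization, as developed by Meeks, Simon and Yau \cite{MSY}. A Heegaard surface $H$ can be shrunk onto the spine of either of its handlebodies, so one looks instead for a saddle point along the paths that join the two spines. The min-max theory of Simon and Smith \cite{Smith,CDL} does produce a minimal surface in this way. Ketover \cite{Ket} showed that it is obtained from $H$ by surgeries, but the surgeries may destroy the topology of $H$.

Pitts and Rubinstein conjectured (see \cite[Theorem 1.8]{Rub}) that this loss can be avoided if $H$ is \emph{strongly irreducible}, meaning that no compressing disk on one side of $H$ is disjoint from a compressing disk on the other side. There is one exception. Let $\Gamma$ be a connected one-sided surface, and view its tubular neighborhood $T$ as an interval bundle over $\Gamma$. Given a disk $D\subset\Gamma$, we write $H_\Gamma$ for the boundary of the part of $T$ lying over $\Gamma\setminus D$. Thus $H_\Gamma$ is $\partial T$ with a \emph{vertical handle} attached.

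The conjecture was proved in \cite{KLS} in the following form. A metric is \emph{bumpy} if no closed immersed minimal surface has a nontrivial Jacobi field.

\begin{thm}[Ketover--Liokumovich--Song]\label{main}
Let $H$ be a strongly irreducible Heegaard surface in a closed oriented Riemannian $3$-manifold $(M,g)$, assumed to be a sphere if $M\cong\mathbb S^3$. Then $H$ is isotopic to one of the following:
\begin{enumerate}[label=\roman*)]
\item a minimal surface $\Sigma_1$ of index at most one;
\item the surface $H_{\Sigma_2}$, where $\Sigma_2$ is a non-orientable minimal surface with stable oriented double cover.
\end{enumerate}
Suppose that $g$ is bumpy. If i) holds, then $\Sigma_1$ can be chosen to have index one. If ii) holds, then the boundary of a tubular neighborhood of $\Sigma_2$ is isotopic to an orientable minimal surface $\Sigma_3$ of index one and genus $\genus(H)-1$.
\end{thm}

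The purpose of this paper is to give a short proof of Theorem \ref{main}.

Let us recall the difficulty. Strong irreducibility forces the unwanted min-max limits to bound handlebodies. Following Pitts and Rubinstein, one deletes handlebodies bounded by stable minimal surfaces for as long as possible, and applies min-max in the remaining region $N$, called a \emph{core} in \cite{KLS}. The limit could now be a combination of components of $\partial N$, with high multiplicity on the spheres. In \cite{KLS}, which follows the preprints \cite{Song17,KL}, this is excluded by an interpolation theorem. It moves any Heegaard surface concentrated near $\partial N$ into a standard position with almost no gain in area. Its proof stacks the surface cell by cell and unknots the connecting tubes with the light bulb theorem, and it occupies the larger part of that paper.

We make no attempt to control surfaces near $\partial N$. Instead, we attach to each boundary component a long end whose cross-sections lose area very slowly, and then taper it off. In the resulting smooth metric, $\partial N$ is no longer minimal. Because the cross-sections lose area, no closed minimal surface lies in an end, apart from a negligible one at the tip of each end of positive genus. Because they do so slowly, a minimal surface of bounded area cannot enter an end from $N$. Finally, the width stays bounded as the ends get longer. The usual min-max theorem therefore gives a minimal surface for the original metric in the interior of $N$. Since the stable surfaces have been removed, one can then finish as in positive Ricci curvature.

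Several ingredients come from earlier work. Cores, and the division into two-sided and one-sided cases, are from \cite{KLS}. Attaching cylinders to a stable boundary is an idea of Song \cite{Song23}, from his solution of Yau's conjecture. Wang and Zhou \cite{WZ} used it in the Simon--Smith setting, together with their multiplicity one theorem, to find minimal spheres in a ball with stable boundary. Our ends are a variant in which only the area density degenerates, so that the metrics converge in $C^1$ and a single one of them suffices. The last step adapts the construction of optimal sweepouts by Marques and Neves \cite[Section 3]{MN12} and the catenoid estimate of Ketover, Marques and Neves \cite{KMN}. The recent paper \cite{MN26} uses these two tools in regions with stable boundary in the Almgren--Pitts setting, without control of the topology.

No result of \cite{KLS} is used. We also need neither the general index bound of \cite{MN16}, nor a multiplicity one theorem, nor an approximation by bumpy metrics. Besides standard facts, we quote Theorems \ref{topology}, \ref{msy} and \ref{minmax} below, Schoen's curvature estimate, and the maximum principle of Solomon and White.

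Section \ref{sec:top} contains the topology. In Section \ref{sec:core} we state a relative version of Theorem \ref{main} and reduce it to cores. The ends are constructed in Section \ref{sec:ends}, and the min-max argument is carried out in Section \ref{sec:minmax}. Theorem \ref{main} is deduced in Section \ref{sec:main}.

\section{Surgeries on strongly irreducible splittings}\label{sec:top}

\subsection{Topological preliminaries}
Our $3$-manifolds are oriented, and our surfaces are closed and embedded. When speaking of isotopies and surgeries, we identify a boundary component of a $3$-manifold with a parallel copy in the interior.

A \emph{compression body} $C$ is obtained from $F\times[0,1]$, with $F$ connected and orientable, by attaching $2$-handles along $F\times\{1\}$ and capping all resulting spheres with balls. We put $\partial_+C=F\times\{0\}$ and $\partial_-C=\partial C\setminus\partial_+C$. Handlebodies, including the ball, are the case $\partial_-C=\varnothing$. A compression body is irreducible. It embeds in $\mathbb S^3$, so every connected surface in it is two-sided and separating. Cutting it along a compressing disk gives compression bodies, and gluing the positive boundary of one to a negative boundary component of another gives a compression body. A \emph{Heegaard surface} of a compact manifold divides it into two compression bodies and is the positive boundary of both.

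A \emph{surgery} on a surface $F$ is performed along a disk $D$ with $D\cap F=\partial D$, and replaces an annulus about $\partial D$ by two copies of $D$. It preserves the mod $2$ homology class and does not increase the total genus.

A connected two-sided surface in a $3$-manifold $Z$ is \emph{essential} if it is a sphere bounding no ball, or has positive genus and is $\pi_1$-injective. Boundary components are allowed. An essential surface is not contained in any handlebody in $Z$, and after a surgery in $Z$ it still has an essential component.

\begin{thm}\label{topology}
The following hold.
\begin{enumerate}
\item {\rm(Haken, Casson--Gordon \cite[Lemma 1.1]{CG})} A compact manifold with a strongly irreducible Heegaard surface is irreducible. If neither compression body is a product, its boundary is incompressible.
\item {\rm(Heath \cite[Corollary 1.6]{Heath})} An irreducible (in particular, a strongly irreducible) Heegaard surface of the twisted interval bundle over a non-orientable surface $\Gamma$ is isotopic to $H_\Gamma$.
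\item {\rm(Bonahon--Otal \cite{BO})} Up to isotopy, the Heegaard torus is the only strongly irreducible Heegaard surface of $\mathbb{RP}^3$.
\item {\rm(Hempel \cite{Hempel})} In every genus at least $2$, some closed manifold other than $\mathbb S^3$ has a strongly irreducible Heegaard surface.
\end{enumerate}
\end{thm}

\subsection{Derived surfaces}
Let $M$ be closed, and let $X\subset M$ be obtained by deleting the interiors of finitely many disjoint handlebodies of positive genus, possibly none. Let $H$ be a Heegaard surface of $X$, and hence of $M$. We assume that
\begin{equation}\label{hyp}
H\text{ is strongly irreducible in }M,\text{ and is a sphere if }M\cong\mathbb S^3.
\end{equation}
Then $H$ is strongly irreducible in any submanifold of which it is a Heegaard surface. In particular, $X$ is irreducible.

We call a connected surface \emph{derived} if it is obtained from $H$ by finitely many isotopies and surgeries in $X$, keeping one component after each surgery. Every sphere in $X$ and every component of $\partial X$ is derived.

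\begin{lemma}\label{derived}
A derived surface $F$ divides $X$ into a compression body $C$ with $\partial_+C=F$ and a region $Y$, with the following properties.
\begin{enumerate}
\item If $F$ has positive genus, then $H$ is isotopic in $X$ to a Heegaard surface of $Y$.
\item If $F$ is not isotopic to $H$ in $X$, then $F$ is essential in $M_F$, the closed side of $F$ in $M$ that contains $Y$.
\end{enumerate}
\end{lemma}

The side of $F$ in $M$ containing $C$ is a handlebody, and in case (2) the side $M_F$ is not. We then call $M_F$ the \emph{outside} of $F$.

\begin{proof}
A sphere $F$ bounds a ball $C\subset X$. If $M_F$ is also a ball, then $M\cong\mathbb S^3$ and $F$ is isotopic to $H$.

For positive genus we use induction on the number of surgeries, proving in addition that $F$ is either isotopic to $H$ or has smaller genus. In the first case either side of $F$ can serve as $C$. In the second case (2) follows from (1). Indeed, $H$ then divides $M_F$ into a handlebody and a compression body that is not a product, so Theorem \ref{topology}(1) and the loop theorem apply.

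Assume the claims for $F$, and let $F'$ be a component of positive genus after a surgery along $D$. Both $C$ and $Y$ are irreducible. So if $\partial D$ bounds a disk in $F$, then $F'$ is isotopic to $F$. Otherwise we may assume $D\subset C$, either by (2) or by exchanging the sides. Then $F'$ has smaller genus than $F$ and is the positive boundary of a compression body $C'\subset C$. The region between $F$ and $F'$ is a compression body with positive boundary $F$. Attaching it to $Y$ gives the other side $Y'$ of $F'$, so a Heegaard surface of $Y$ is also one of $Y'$.
\end{proof}

\begin{lemma}\label{onesided}
Let $T$ be a tubular neighborhood of a connected one-sided surface $\Gamma\subset X$. If $\partial T$ is derived, then $\overline{X\setminus T}$ is a compression body with positive boundary $\partial T$, and $H$ is isotopic to $H_\Gamma$ in $X$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{derived} to $\partial T$. Since $C$ contains no one-sided surface, $Y=T$. If $\partial T$ has positive genus, use Theorem \ref{topology}(2). If it is a sphere, then $X\cong\mathbb{RP}^3$ and $H_\Gamma$ is a Heegaard torus, so Theorem \ref{topology}(3) applies.
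\end{proof}

\section{Cores}\label{sec:core}

\subsection{A relative statement}
Let $(M,g)$ be closed. We write $|F|$ for the area of $F$. A region is \emph{mean convex} if the mean curvature vector of its boundary at each point is zero or points inward, and \emph{strictly} so if it is nowhere zero.

\begin{defi}
Let $N\subset M$ be obtained by deleting the interiors of finitely many disjoint handlebodies bounded by stable minimal surfaces. Let $\hat N$ be $N$ with those handlebodies that are balls put back. The pair $(N,H)$ is \emph{admissible} if $H$ is a Heegaard surface of $\hat N$ satisfying \eqref{hyp}.

We write $(N',H')\le(N,H)$ if $N'\subset N$, $\hat N'\subset\hat N$, and $H'$ is isotopic to $H$ in $\hat N$. An admissible pair $(N,H)$ is a \emph{core} if $N'=N$ for every admissible $(N',H')\le(N,H)$.
\end{defi}

Derived surfaces always refer to $X=\hat N$.

\begin{thm}\label{relative}
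If $(N,H)$ is admissible, then $H$ is isotopic in $\hat N$ to one of the following:
\begin{enumerate}[label=(\alph*)]
\item a minimal surface in $N$ that has index one, or is stable with a nontrivial Jacobi field;
\item the surface $H_\Gamma$, where $\Gamma\subset N$ is a one-sided minimal surface with stable oriented double cover.
\end{enumerate}
\end{thm}

We argue by contradiction. \emph{Until the end of Section \ref{sec:minmax}, $(N,H)$ is an admissible pair for which Theorem \ref{relative} fails.} The theorem then also fails for every admissible $(N',H')\le(N,H)$.

\subsection{Existence of a core}
We begin with a consequence of Schoen's estimate \cite{Schoen}, which bounds the second fundamental form of closed two-sided stable minimal surfaces in terms of $(M,g)$ alone.

\begin{lemma}\label{smallvolume}
There is $v>0$ with the following property. Let $R\subset M$ be a compact connected region with stable minimal boundary and $\Vol(R)<v$. Then $R$ is not a handlebody. If $\partial R$ is disconnected, then $R$ is the region between either of its two boundary components and a normal graph over it of small $C^1$ norm.
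\end{lemma}

\begin{proof}
At some fixed scale $r$, the sheets of $\partial R$ are almost flat. Suppose $v\ll r^3$. Then each $x\in\partial R$ has another sheet at distance much less than $r$ on the side of $R$, and the two sheets are almost parallel because they are disjoint. So the inward normal geodesic from $x$ first returns to $\partial R$ almost orthogonally, after a short length $f(x)$ that depends smoothly on $x$.

For a component $S$ of $\partial R$, the map $S\times[0,1]\to R$ given by $(x,s)\mapsto\exp_x(sf(x)\nu)$ is thus a local diffeomorphism taking boundary to boundary. Hence it is a finite covering. Finite covers of handlebodies are handlebodies, which gives the first claim. If $\partial R$ is disconnected, the preimage of $S$ is $S\times\{0\}$, so the covering has degree one.
\end{proof}

\begin{lemma}\label{coreexists}
There is a core $(N',H')\le(N,H)$.
\end{lemma}

\begin{proof}
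Let $\mathcal F$ be the family of regions $N'$ that occur in admissible pairs $(N',H')\le(N,H)$. It suffices to find an element of $\mathcal F$ that is minimal under inclusion. Choose $N_1\supset N_2\supset\cdots$ in $\mathcal F$, with Heegaard surfaces $H_k$, so that
\begin{equation}\label{volmin}
\Vol(N_{k+1})\le\inf\{\Vol(N'):N'\in\mathcal F,\ N'\subset N_k\}+1/k.
\end{equation}
Fix $i$ such that $\Vol(N_i\setminus N_k)<v$ for all $k>i$.

By the maximum principle, each component of $\partial N_k$ is contained in $\partial N_i$ or disjoint from it. So Lemma \ref{smallvolume} applies to the closure $R$ of any component of $N_i\setminus N_k$. We cannot have $\partial R\subset\partial N_i$, since then $R=N_i$. We cannot have $\partial R\subset\partial N_k$, since then $R$ is one of the handlebodies deleted from $M$ to form $N_k$. Therefore $\partial N_k$ is the normal graph over $\partial N_i$ of a function $f_k\ge0$ of small $C^1$ norm. The $f_k$ increase with $k$, so by elliptic estimates the graphs converge smoothly to a stable minimal immersion $\iota:\partial N_i\to M$.

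If $\iota$ is an embedding, then $\bigcap N_k$ is $N_i$ minus a collar. It belongs to $\mathcal F$ and is minimal by \eqref{volmin}.

Suppose that $\iota$ is not an embedding. Its sheets do not cross, so by the maximum principle the set where it fails to be injective is open as well as closed. Along a whole component, $\partial N_k$ therefore faces another sheet across a layer whose thickness tends to zero. This layer belongs to $N_k$, because $M\setminus N_k$ contains a collar of $\partial N_k$ of fixed thickness. As $N_k$ is connected, it is a tubular neighborhood of a connected minimal surface $\Gamma$, and $\partial N_k$ converges smoothly to $\Gamma$ with multiplicity two.

If $\Gamma$ is one-sided, its double cover is stable, and Lemma \ref{onesided} for $(N_k,H_k)$ gives (b). If $\Gamma$ is two-sided, it is stable, and it has a nontrivial Jacobi field because it is a smooth limit of other minimal surfaces. Moreover, $\Gamma$ is derived from $H_k$ and bounds handlebodies on both sides in $M$. By Lemma \ref{derived}(2) it is isotopic to $H_k$, which gives (a). Both conclusions contradict our assumption.
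\end{proof}

\emph{From now on $(N,H)$ is a core, and $X=\hat N$.}

\subsection{Minimal surfaces in a core}
The \emph{stack} of $n$ sheets about a connected surface $\Gamma$ consists of $n$ parallel copies of $\Gamma$ if $\Gamma$ is two-sided. If $\Gamma$ is one-sided, $n$ must be even, and the stack consists of $n/2$ parallel copies of the boundary of a tubular neighborhood.

\begin{thm}[{Meeks--Simon--Yau \cite[Theorem 1, \S3, \S6]{MSY}}]\label{msy}
Let $Z$ be a compact mean convex $3$-manifold and $F\subset Z$ a two-sided surface. There are finitely many disjoint connected minimal surfaces $\Gamma_i\subset Z$, possibly none, and integers $n_i\ge1$ with $\sum n_i|\Gamma_i|\le|F|$, such that:
\begin{enumerate}
\item each $\Gamma_i$ is two-sided and stable, or one-sided with stable double cover;
\item isotopies and surgeries in $Z$ turn $F$ into the disjoint union of the stacks of $n_i$ sheets about the $\Gamma_i$ and a remainder of arbitrarily small area.
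\end{enumerate}
\end{thm}

We may assume that the remainder lies in a handlebody in $Z$. Indeed, by averaging over small perturbations of a triangulation of $Z$, a surface of small enough area misses the $1$-skeleton of one of them. The complement of a thin neighborhood of that $1$-skeleton is a handlebody.

\begin{prop}\label{coreprop}
The core $(N,H)$ has the following properties.
\begin{enumerate}
\item No derived surface in $\Int N$ is a stable minimal surface.
\item If $F\subset\Int N$ is derived and not isotopic to $H$ in $X$, then its outside $M_F$ is not mean convex.
\item A collar of $\partial N$ in $N$ is foliated by parallel copies of $\partial N$. Every leaf other than $\partial N$ has nowhere vanishing mean curvature vector pointing towards $\partial N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $F$ is such a surface, and let $X=C\cup Y$ as in Lemma \ref{derived}. Put $N'=N\cap Y$. Then $\hat N'=X$ if $F$ is a sphere, and $\hat N'=Y$ otherwise. In both cases there is an admissible pair $(N',H')\le(N,H)$, and $N'\ne N$.

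(2) Otherwise, apply Theorem \ref{msy} to $F$ in $Z=N\cap M_F$. Since $F$ is essential in $M_F$, so is some component $F'$ of the resulting surface. Hence $F'$ lies in no handlebody in $M_F$. It is therefore neither part of the remainder nor parallel to a component of $\partial N$. So $F'$ belongs to the stack about some $\Gamma_i\subset\Int N$. If $\Gamma_i$ is two-sided, this contradicts (1). If it is one-sided, Lemma \ref{onesided} gives (b).

(3) Let $S$ be a component of $\partial N$, and let $\varphi>0$ be the first eigenfunction of its Jacobi operator. If $S$ is strictly stable, take the graphs of $t\varphi$ for small $t\geq0$.

Otherwise $\varphi$ spans the kernel of the Jacobi operator, and $S$ is not isotopic to $H$, since (a) fails. Writing $\mathcal H(f)$ for the mean curvature of the graph of $f$, the map $(f,c)\mapsto(\mathcal H(f)-c,\int f\varphi)$, with $c\in\mathbb R$, has invertible linearization at $0$. So the graphs of functions $t\varphi+O(t^2)$ give a foliation by surfaces of constant mean curvature. The leaves are derived, and their outside is the side away from $S$. By (2), their mean curvature vectors are nonzero and point towards $S$.
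\end{proof}

\section{Capping the ends of a core}\label{sec:ends}

\subsection{The metrics}
If $\partial N=\varnothing$, put $g_j=g$ and $O_j=N$ for all $j$. Otherwise let $S=\partial N$. Flowing normally to the leaves of Proposition \ref{coreprop}(3), we identify a collar with $S\times[0,2]$ so that
\[
g=u^2\,dt^2+a(x,t)\,\gamma_t .
\]
Here $\gamma_t$ are metrics on $S$ whose area form does not depend on $t$, and $a(x,0)=1$. For any metric of the form $u^2dt^2+b\,\gamma_t$, the leaves have mean curvature $u^{-1}\partial_t\log b$. Its sign depends only on the density $b$. In our case
\begin{equation}\label{density}
\partial_ta(x,0)=0,\qquad \partial_ta(x,t)>0\quad\text{for }t>0.
\end{equation}

Let $O_j=N\setminus\{t\le1/j\}$. Fix a ball $B\subset O_1$. By the relative isoperimetric inequality, there is $w>0$ such that any region containing exactly half the volume of $B$ has boundary area at least $w$ inside $B$.

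Extend $u>0$ and $\gamma_t$ smoothly to $t<0$, keeping the area form fixed, so that they are independent of $t$ for $t\le-1$. Fix a smooth $\tau:\mathbb R\to(0,\infty)$ with $\tau'>0$, $\tau(t)=t$ for $t\ge1$, and $\tau(t)=e^t$ for $t\le-1$. Define
\[
g_j=u^2\,dt^2+a\Big(x,\frac{\tau(jt)}{j}\Big)\gamma_t\qquad\text{on }S\times[-j,2],
\]
and $g_j=g$ on $O_j$. The density of $g_j$ is strictly increasing in $t$.

Continue each end below $t=-j$, keeping the density strictly increasing in $t$ and interpolating $u$ and $\gamma_t$ freely, until the leaves are as small as we wish. Then finish as follows.
\begin{itemize}
\item Close each spherical end with a small Euclidean ball, foliated by concentric spheres.
\item End each of the others with the metric $dt^2+\varepsilon^2\cosh^2(t-t_*)\gamma_{-1}$ on $|t-t_*|\le1$. We call the minimal leaf $\{t=t_*\}$ a \emph{waist}.
\end{itemize}
The resulting manifold is diffeomorphic to $X$ by a map that is the identity on $O_j$. We regard $g_j$ as a smooth metric on $X$, for which $X$ is strictly mean convex. We take $\varepsilon$ so small that $(\genus(H)+1)\,|\partial X|<w/2$. Each waist has positive genus and less area than the adjacent boundary component. Consequently:
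\begin{equation}\label{waists}
\begin{gathered}
\text{if stacks about waists have total genus at most $\genus(H)$,}\\
\text{then these waists have area less than $w/2$, counted with multiplicity.}
\end{gathered}
\end{equation}

Since $\partial_ta(x,t)=O(t)$ by \eqref{density}, and $\tau\tau''$ is bounded, the metrics $g_j$ are uniformly bounded in $C^2$ on $\{t\ge-j\}$. On compact subsets of $N^+=N\cup(S\times(-\infty,0])$ they converge in $C^1$ to the metric $g_\infty$ given by
\[
g_\infty=g\ \text{ on }N,\qquad g_\infty=u^2dt^2+\gamma_t\ \text{ on }\{t\le0\}.
\]
All leaves with $t\le0$ are minimal for $g_\infty$.

\subsection{Confinement of minimal surfaces}

\begin{prop}\label{confine}
Let $\Gamma\subset\Int X$ be a connected $g_j$-minimal surface that is not a waist.
\begin{enumerate}
\item $\Gamma$ meets $O_1$, and is disjoint from the regions $\{t\le t_*\}$ behind the waists.
\item For every $\Lambda$ there is $j(\Lambda)$ such that if $j\ge j(\Lambda)$ and $|\Gamma|\le\Lambda$, then $\Gamma\subset O_j$.
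\end{enumerate}
\end{prop}

\begin{proof}
(1) The mean curvature vector of a leaf points towards increasing $t$ behind a waist, and towards decreasing $t$ everywhere else except on the waists. If $\Gamma$ met $\{t\le t_*\}$, the maximum principle at a minimum of $t$ would make it a waist. If $\Gamma$ missed $O_1$, it would lie in one end, and we would get a contradiction at a maximum of $t$.

(2) Suppose that there are counterexamples $\Gamma_j$ for infinitely many $j$. The monotonicity formula gives constants $c,r_0>0$, independent of $j$, such that
\[
|\Gamma_j\cap B_r(p)|\ge cr^2\qquad\text{for }r\le r_0\text{ and }p\in\Gamma_j\setminus\{t<1-j\}.
\]
The $\Gamma_j$ are connected, meet $O_1$ and have bounded area, so they stay in a fixed compact subset of $N^+$. A subsequence converges to a varifold $V$, and to $\spt V$ in the Hausdorff distance. Thus $\spt V$ is connected and meets both $\overline{O_1}$ and $\{t\le0\}$, and $V$ has lower density at least $c/\pi$ at each of its points. The first variation involves only the $1$-jet of the metric, so $V$ is stationary for $g_\infty$.

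Let $t_0\le0$ be the minimum of $t$ on $\spt V$, attained on a connected leaf $L$. If $t_0<0$, then $g_\infty$ is smooth near $L$. If $t_0=0$, then $V$ is supported in $N$, where $g_\infty$ and $g$ have the same $1$-jet, so $V$ is stationary in $(M,g)$. In either case, near $L$ the varifold $V$ is stationary for a smooth metric in which $L$ is minimal, and lies on one side of $L$.

We claim that the restriction $V'$ of $V$ to the complement of $L$ is also stationary near $L$. Let $d$ be the signed distance to $L$, nonnegative on $\spt V$, and let $\nabla^Pd$ be the projection of $\nabla d$ to a $2$-plane $P$. Since $\Delta d=O(d)$ and $\nabla^2d(\nabla d,\cdot)=0$, we have
\[
|\dv_P\nabla d|\le C\big(d+|\nabla^Pd|^2\big).
\]
Testing stationarity with $(\delta-d)_+^2\nabla d$ gives
\[
2\int(\delta-d)_+|\nabla^Pd|^2\,dV\le C\int(\delta-d)_+^2\big(d+|\nabla^Pd|^2\big)\,dV.
\]
For small $\delta$ the last term can be absorbed, and we obtain $\int_{\{d<\delta/2\}}|\nabla^Pd|^2\,dV\le C\delta^2$.

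Now let $\xi$ be a vector field supported near $L$, and let $\eta$ be a smooth function equal to $0$ near $0$ and to $1$ on $[1/2,\infty)$. Testing with $\eta(d/\delta)\xi$ and using the Cauchy--Schwarz inequality,
\[
\Big|\int\eta(d/\delta)\dv_P\xi\,dV\Big|\le\frac C\delta\int_{\{0<d<\delta/2\}}|\nabla^Pd|\,dV\le C\,\|V\|(\{0<d<\delta\})^{1/2}.
\]
The right side tends to zero with $\delta$, which proves the claim.

Since $\spt V$ is connected and not contained in $L$, the support of $V'$ touches $L$. By the theorem of Solomon and White \cite{SW}, a stationary varifold that touches a connected smooth minimal surface from one side contains that surface in its support. So $L\subset\spt V'$. As $\|V'\|(L)=0$, each point of $L$ is a limit of points of $\spt V'\setminus L$. By upper semicontinuity, $V'$ has density at least $c/\pi$ at every point of $L$. This forces $\|V'\|(L)>0$, a contradiction.
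\end{proof}

\subsection{The width}
Call a region $\Omega\subset(X,g_j)$ \emph{thin} if its frontier in $X$ has area less than $w/2$ and it contains less than half the volume of $B$. If $C\subset X$ is a compression body with $\partial_-C\subset\partial X$, then small regular neighborhoods of a spine of $C$ are thin. Here a spine is the union of $\partial_-C$ and a graph onto which $C$ collapses.

Let $\Pi_j$ be the set of smooth paths $\{\Sigma_s\}_{s\in[0,1]}$ of surfaces isotopic to $H$ in $\Int X$ such that, for a continuous choice of side $\Omega_s$, both $\Omega_0$ and $X\setminus\Omega_1$ are thin. Put
\[
W_j=\inf_{\{\Sigma_s\}\in\Pi_j}\ \max_s|\Sigma_s|_{g_j}.
\]
We round corners and reparametrize concatenated paths without comment. This is harmless because the area inequalities we need are strict.

\begin{lemma}\label{width}
There is $\Lambda$ such that $w\le W_j\le\Lambda$ for all $j$.
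\end{lemma}

\begin{proof}
On each path some $\Omega_s$ contains exactly half the volume of $B$, so $W_j\ge w$.

The ends $X\setminus O_1$ are balls and boundary collars. After an isotopy we may therefore assume that $H\subset O_1$, and that each side of $H$ is a regular neighborhood of the union of some ends and a graph which is vertical in $\{t\le2\}$. Hence there is a path in $O_1$, independent of $j$, that starts and ends at surfaces consisting of leaves of $\{t=3/2\}$ joined by tubes about these two graphs.

Given $j$, extend this path at both extremities. First shrink the tubes to a very small radius. This happens in $O_1$, with an area bound independent of $j$. Then slide the leaves down the ends, lengthening the tubes vertically, until they become waists or tiny spheres. The leaves lose area as they slide, and the tubes contribute as little as we wish. The extended path lies in $\Pi_j$, and its areas are bounded independently of $j$.
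\end{proof}

\section{Min-max theory in the capped core}\label{sec:minmax}

Fix $\Lambda$ as in Lemma \ref{width} and a single $j\ge j(\Lambda)$. In this section $X$ carries the metric $g_j$, and we write $\Pi=\Pi_j$ and $W=W_j$.

\subsection{The min-max theorem}
A set of smooth paths of surfaces in $\Int Z$ is \emph{saturated} if it is preserved by $\{\Sigma_s\}\mapsto\{\psi_s(\Sigma_s)\}$ for every smooth family of diffeomorphisms $\psi_s$, supported in $\Int Z$ and isotopic to the identity, with $\psi_0=\psi_1=\mathrm{id}$. Its \emph{width} is the infimum of $\max_s|\Sigma_s|$ over its paths.

\begin{thm}[Simon--Smith, Ketover]\label{minmax}
Let $Z$ be a compact $3$-manifold that is closed or strictly mean convex. Consider a nonempty saturated set of paths of surfaces isotopic to a connected orientable surface $F\subset\Int Z$. Suppose that its width exceeds the supremum of the areas of the endpoints of its paths.

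Then the width equals $\sum n_i|\Gamma_i|$ for some disjoint connected minimal surfaces $\Gamma_i\subset\Int Z$ and integers $n_i\ge1$. The union of the stacks of $n_i$ sheets about the $\Gamma_i$ is obtained from $F$ by isotopies, surgeries and deletion of components.
\end{thm}

The existence statement is proved in \cite{Smith,CDL}; see \cite[Theorem 2.1]{CGK} for paths whose endpoints have positive area. The construction only needs to move slices of area close to the width, so the endpoints enter only through the stated inequality. A strictly mean convex boundary is handled by \cite[Theorem 2.1 and Lemma 2.2]{MN12}, where such slices are pushed a fixed distance away from $\partial Z$. The last assertion is \cite[Theorem 1.2 and Remark 1.3]{Ket}.

\subsection{Shrinking mean convex compression bodies}
The next lemma follows the method of \cite[Section 3]{MN12}.

\begin{lemma}\label{shrink}
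Let $C\subset X$ be a strictly mean convex compression body with $\partial_-C\subset\partial X$. Suppose that $F=\partial_+C$ is derived, lies in $O_j$, and has $|F|<W$. Then there is an isotopy $\Psi_s$ of $X$, with $\Psi_0=\mathrm{id}$, such that $|\Psi_s(F)|<W$ for all $s$ and $\Psi_1(C)$ is thin.
\end{lemma}

\begin{proof}
We first show that every connected minimal surface $\Gamma\subset\Int C$ is a waist. Suppose not. The surface $\Gamma$ separates $C$; let $Z$ be the closed side containing $F$. It is mean convex, so Theorem \ref{msy} applies to $F$ in $Z$.

The resulting surfaces $\Gamma_i$ are two-sided, stable and derived, and have area at most $\Lambda$. None lies in $O_j$, where $g_j=g$, by Proposition \ref{coreprop}(1). So all are waists, by Proposition \ref{confine}(2). By Proposition \ref{confine}(1), each waist in $Z$ is parallel in $Z$ to a component of $\partial X$. The remainder lies in a handlebody and is null-homologous. Thus $F$ is homologous mod $2$ in $Z$ to a union of components of $\partial X$. This is impossible, as one sees by intersecting with an arc in $Z$ from $F$ to $\Gamma$.

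Now let $F'\subset\Int C$ be a copy of $F$ so close to it that the parallel surfaces in between have area less than $W$. Let $F''$ be the frontier of a thin regular neighborhood of a spine of $C$. The set of all paths from $F'$ to $F''$ in $\Int C$ is nonempty and saturated. If its width were at least $W$, Theorem \ref{minmax} would realize that width by waists, contradicting \eqref{waists} and $W\ge w$. So some path has all areas less than $W$. Precede it by the parallel surfaces from $F$ to $F'$, and extend to an ambient isotopy.
\end{proof}

\subsection{Proof of Theorem \ref{relative}}
The set $\Pi$ is saturated, and its endpoints have area less than $w/2<W$. Apply Theorem \ref{minmax} to get $W=\sum n_i|\Gamma_i|$. By \eqref{waists}, some $\Gamma=\Gamma_i$ is not a waist. By Proposition \ref{confine}(2), it lies in $O_j$. So $\Gamma$ is a minimal surface for $g$ in $\Int N$, with the same Jacobi operator for both metrics. We will reach a contradiction by constructing a path in $\Pi$ with all areas less than $W$. Write
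\[
Q(f)=\int_\Gamma|\nabla f|^2-\big(|A|^2+\Ric(\nu,\nu)\big)f^2
\]
for functions $f$ on $\Gamma$. This makes sense even when $\Gamma$ is one-sided.

\medskip
\textbf{Case where $\Gamma$ is two-sided.}
Here $\Gamma$ is derived and $|\Gamma|\le W$. By Proposition \ref{coreprop}(1) it is unstable, and by Proposition \ref{coreprop}(2) it is isotopic to $H$ in $X$. Since (a) fails, its index is at least two.

Let $\varphi_1>0$ and $\varphi_2$ be the first two eigenfunctions of $Q$. For small $h>0$, the graphs of
\[
h(\cos\theta\,\varphi_1+\sin\theta\,\varphi_2),\qquad0\le\theta\le\pi,
\]
all have area less than $|\Gamma|$. They join the graphs of $\pm h\varphi_1$, whose mean curvature vectors are nonzero and point away from $\Gamma$. Each of these two graphs therefore bounds a strictly mean convex compression body on the side away from $\Gamma$. Extending the path at both extremities by Lemma \ref{shrink} gives a path in $\Pi$ with all areas less than $W$.

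\medskip
\textbf{Case where $\Gamma$ is one-sided.}
Here $2|\Gamma|\le W$, and the boundary of a tubular neighborhood of $\Gamma$ is derived. By Lemma \ref{onesided}, $H$ is isotopic to $H_\Gamma$. Since (b) fails, the double cover of $\Gamma$ is unstable. Its first eigenfunction is invariant under the deck transformation, so it descends to a function $\varphi>0$ on $\Gamma$ with eigenvalue $\lambda<0$. What follows is a form of the catenoid estimate \cite{KMN}.

For a small positive function $f$ on $\Gamma$, let $T(f)$ be the image under the exponential map of the normal vectors of length at most $f$. For a disk $D\subset\Gamma$, let $\Omega(f,D)$ be the part of $T(f)$ lying over $\Gamma\setminus D$. Its boundary is isotopic to $H$. It is obtained from $\partial T(f)$ by replacing the two sheets over $D$ with the vertical annulus over $\partial D$.

Points have zero capacity in a surface, so a logarithmic cutoff of $\varphi$ gives a smooth $\psi\ge0$ that vanishes on a closed disk $D_0$ and has $Q(\psi)<0$. The mixed term $Q(\psi,\varphi)=\lambda\int\psi\varphi$ is negative too. Hence $Q$ is negative on the whole segment $f_\sigma=\sigma\varphi+(1-\sigma)\psi$, $0\le\sigma\le1$. Since $|\partial T(hf)|=2|\Gamma|+h^2Q(f)+O(h^3)$, there are $c,h_0>0$ such that
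\begin{equation}\label{gain}
|\partial T(hf_\sigma)|\le2|\Gamma|-ch^2\qquad\text{for }0<h\le h_0,\ 0<\sigma\le1.
\end{equation}

Decreasing $h_0$, we may assume that $T(h_0f_\sigma)\subset O_j$ for all $\sigma$, and that the compression body $C=\overline{X\setminus T(h_0\varphi)}$ is strictly mean convex. Let $\Psi_s$ be given by Lemma \ref{shrink} for $C$. Choose a tiny disk $D\subset D_0$, and set $\Omega=\Omega(h_0\varphi,D)$. The complement of $\Omega$ is $C$ together with an arbitrarily narrow handle. So for $D$ small enough, the surfaces $\Psi_s(\partial\Omega)$ have area less than $W$, and $X\setminus\Psi_1(\Omega)$ is thin.

It remains to deform $\Omega=\Omega(h_0f_1,D)$ to a thin region, keeping the boundary area below $2|\Gamma|$. We use the regions $\Omega(hf_\sigma,D)$ and proceed in four steps.
\begin{enumerate}
\item Decrease $\sigma$ from $1$ to a small $\sigma_0>0$. As $D$ is tiny, the vertical annulus has area less than $ch_0^2$, and \eqref{gain} applies.
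\item Enlarge $D$ to $D_0$. On $D_0$ we have $f_{\sigma_0}=\sigma_0\varphi$. So for $\sigma_0$ small the annuli again have area less than $ch_0^2$.
\item Decrease $h$ from $h_0$ to a small $h_1>0$. For $\sigma_0$ small, the annulus over $\partial D_0$ has less area than the two sheets it replaces, and \eqref{gain} applies.
\item Enlarge $D$ until $\Gamma\setminus D$ is a narrow neighborhood of a graph. As $h_1\to0$, the areas in this step converge uniformly to $2|\Gamma\setminus D|\le2|\Gamma|-2|D_0|$. For $h_1$ small they stay below $2|\Gamma|$, and the final region is thin.
\end{enumerate}
Running these steps backwards and continuing with $\Psi_s(\partial\Omega)$ gives a path in $\Pi$ with all areas less than $W$.

\medskip
Both cases contradict the definition of $W$. This proves Theorem \ref{relative}.\qed

\section{Main existence theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
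The pair $(M,H)$ is admissible, so Theorem \ref{relative} gives i) or ii). Assume from now on that $g$ is bumpy.

Suppose that i) holds with $\Sigma_1$ stable. Let $N$ be one of the handlebodies bounded by $\Sigma_1$, and let $H'\subset N$ be a parallel copy of $\Sigma_1$. The pair $(N,H')$ is admissible. A handlebody contains no one-sided surface, so Theorem \ref{relative} gives (a). By bumpiness the surface in (a) has index one, and it is isotopic to $H$.

Suppose that ii) holds, and let $T$ be a tubular neighborhood of $\Sigma_2$. Then $\overline{M\setminus T}$ is obtained by cutting one side of the Heegaard surface $H_{\Sigma_2}$ along the cocore of the vertical handle. So it is a handlebody of genus $\genus(H)-1$. Cutting $M$ open along $\Sigma_2$ therefore gives a Riemannian handlebody $U$ of this genus, whose boundary is the stable double cover of $\Sigma_2$.

Glue a second handlebody to $U$ to form a closed manifold $M'$ in which $\partial U$ satisfies \eqref{hyp}. We can take $M'=\mathbb S^3$ in genus zero and $M'=\mathbb{RP}^3$ in genus one, and we use Theorem \ref{topology}(4) in higher genus. Extend the metric of $U$ smoothly to $M'$, and let $H'\subset U$ be a parallel copy of $\partial U$. Then $(U,H')$ is admissible in $M'$.

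As before, Theorem \ref{relative} gives (a), and hence a minimal surface $\Sigma_3\subset U$. It is immersed in $(M,g)$, so it has no nontrivial Jacobi field and has index one. In particular $\Sigma_3\ne\partial U$. By the maximum principle it lies in $\Int U=M\setminus\Sigma_2$, so it is embedded in $M$. Finally, $\Sigma_3$ is isotopic to $H'$ in $U$. In positive genus this holds because $\hat U=U$, and in genus zero because any two spheres in a ball are isotopic. Thus $\Sigma_3$ is isotopic to $\partial T$ in $M$, and has genus $\genus(H)-1$.
\end{proof}

\end{document}
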